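# BOOTSTRAP COMPLEXITIES AND OPTIMAL EXCESS RISK BOUNDS IN RISK MINIMIZATION

Claude

*Autonomous unpublished manuscript*

Let $\mathcal F$ be an arbitrary class of functions with values in $[0,1]$. Koltchinskii's bound on the excess risk has two ingredients: a local expected supremum of the empirical process and a variance term. We construct an estimator for which the first ingredient is replaced by the excess risk that *any* given procedure attains, with constant probability, on Bayesian bootstrap distributions of the sample. The leading constant is arbitrarily close to $1$, there is no logarithmic factor, and uniform convergence is not needed. It follows that, for every class and up to a constant factor in the sample size, the minimax excess risk at confidence $1-e^{-t}$ is of the order of the minimax excess risk at confidence $2/3$ plus an explicit variance term. We also give a data-dependent bound of the same order.

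**1. Introduction.** Let $X_1,\dots,X_n$ be i.i.d. with unknown distribution $P$ on a measurable space $S$, and let $P_n$ be their empirical measure. Given a class $\mathcal F$ of measurable functions $f:S\to[0,1]$, one wants to select $f\in\mathcal F$ with small *excess risk*
$$\mathcal E(f)=\mathcal E_P(f):=Pf-\inf_{g\in\mathcal F}Pg .$$
Write $\mathcal F(\delta):=\{f:\mathcal E(f)\le\delta\}$ and $\sigma^2(h):=\operatorname{Var}_Ph$, and put
$$D(\delta):=\sup_{f,g\in\mathcal F(\delta)}\sigma(f-g),\qquad \phi_n(\delta):=\mathbb E\sup_{f,g\in\mathcal F(\delta)}|(P_n-P)(f-g)| .$$
For a fixed $q>1$, let $\delta_n(t)$ be the infimum of those $\delta$ for which
$$\phi_n(x)+\sqrt{\frac{2t}{n}\big(D^2(x)+2\phi_n(x)\big)}+\frac t{2n}\le\frac{x}{2q}\qquad\text{for all }x=q^{-j}\ge\delta .$$
The main theorem of Koltchinskii [9] states that an empirical risk minimizer $\hat f_n$ satisfies
$$\mathbb P\{\mathcal E(\hat f_n)\ge\delta\}\le\log_q(q/\delta)\,e^{-t},\qquad\delta\ge\delta_n(t).\tag{1.1}$$

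This bound is of the right order in many examples, but not for every class [3, 4]. In fact, $\phi_n$ can stay bounded away from zero, and $\hat f_n$ can be inconsistent, in problems where another procedure converges at the rate $n^{-1/2}$ [25]. In the discussion of [9], Tsybakov [26] asked, in the context of aggregation, which excess risk bounds are optimal for general classes.

*The first problem* we address is to replace $\phi_n$ by a quantity that can be made optimal for every class. Let $A$ be any procedure that selects an element of $\mathcal F$ from $m\le n/K$ observations. Its *bootstrap complexity* $\rho_n(t)$ is a quantile of the accuracy that $A$ achieves with constant probability when $P$ is replaced by a randomly reweighted empirical measure. From $2n$ observations we build an estimator $\tilde f\in\mathcal F$ such that, with probability at least $1-2e^{-t}$,
$$\mathcal E(\tilde f)\le(1+\eta)\min\{\rho_n(t),\mathcal E(\hat f_n)\}+w_P(Kt/n)\tag{1.2}$$
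(Section 3). Here $K$ depends only on $\eta>0$. The term $w_P(t/n)\le\delta_n(t)$ involves only the variances of individual differences $f-g$. Up to constants, therefore, (1.2) is never worse than (1.1).

*The second problem* is optimality. Taking $A$ to be minimax at constant confidence makes (1.2) minimax at all confidence levels (Section 4). In particular, let $n(\varepsilon,\delta)$ be the number of observations needed to guarantee excess risk $\varepsilon$ with probability $1-\delta$ for all $P$. Then, for every class,
$$n\big((1+\eta)\varepsilon,\delta\big)\le K\Big(n(\varepsilon,1/3)+\frac{\log(1/\delta)}{\varepsilon^2}\Big),\qquad \varepsilon\le1,\ \delta\le1/3 .\tag{1.3}$$

*The third problem* is to bound $\mathcal E(\tilde f)$ from the data at the same rate (Section 5).

The idea is as follows. A procedure trained on a resample is independent of the points that were not drawn, so Bernstein's inequality applies on those points. The difficulty is that the procedure might earn its low bootstrap risk only on the points it has seen. Exponential weights rule this out. With these weights, the number of times a point is drawn has the law of the integer part of a small multiple of an exponential variable. Hence the gain available from the counts is a small fraction of the gain available from the weights, and a successful procedure has to compete with the latter.

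Refinements of (1.1) for empirical minimizers and related estimators [2, 3, 8, 14] rely on suprema of empirical or Rademacher processes. The classical way to raise the confidence of an arbitrary procedure is to run it on disjoint blocks [24]. This multiplies the sample size by $\log(1/\delta)$, and so does the variance-sensitive version of Mehta [19]. Qian, Ying, Lam and Yin [22] combine subsampling with validation and obtain tails exponential in $n/m$, which is again a multiplicative cost.

An additive cost was obtained by Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy [1] and by Dughmi, Kalayci and York [6]. Their hypothesis is a worst-case leave-one-out guarantee, and the general reduction from an i.i.d. guarantee to such a guarantee discussed in [6] loses a factor $1/\varepsilon$. For binary classification, optimal bounds are known by methods specific to that problem [7, 12, 17].

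The closest predecessor of our argument is due to Shalev-Shwartz, Shamir, Srebro and Sridharan [25]. They apply a procedure to resamples of size $o(\sqrt n)$, with a polynomial loss in the rate. We use resamples of size proportional to $n$.

The results have limits. The constant $K$ is very large: the proof gives $\exp(C/\eta)$. The procedure $A$ must take values in $\mathcal F$, and we do not know whether (1.3) extends to procedures that leave the class. We also do not give a geometric formula for the minimax risk at constant confidence.

Section 6 contains examples, and the main proofs are in Section 7.

**2. Preliminaries.** Procedures may be randomized. We do not discuss measurability, which causes no difficulty when $\mathcal F$ is countable. The letters $C,c$ denote numerical constants.

2.1. *The variance term.* For $s>0$, define
$$w_P(s):=s+\sup_{f,g\in\mathcal F}\big[\sigma(f-g)\sqrt s-\mathcal E(f)-\mathcal E(g)\big].$$
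This function is nondecreasing, and directly from the definition,
$$s\le w_P(s)\le s+\sqrt s,\qquad a\,w_P(s)\le w_P(a^2s)\quad(a\ge1).\tag{2.1}$$
Thus constant factors in front of $w_P(Kt/n)$ can be absorbed into $K$.

Also, $w_P(t/n)\le\delta_n(t)$. Indeed, let $\delta>\delta_n(t)$ and $x:=\max\{\delta,\mathcal E(f),\mathcal E(g)\}$. The inequality defining $\delta_n(t)$, applied at the grid point in $[x,qx)$, gives $\sigma(f-g)\sqrt{t/n}+t/n\le x$.

We use Bernstein's inequality in the following form. Fix $\gamma\in(0,1/10]$, $u\ge1$ and $g\in\mathcal F(1/n)$, and put $w:=w_P(4u/(\gamma^2n))$. By the definition of $w_P$, for all $f\in\mathcal F$,
$$2\sigma(f-g)\sqrt{\frac un}+\frac{4u}{3n}\le\gamma\big(\mathcal E(f)+w\big).\tag{2.2}$$
Let $f$ be fixed and let $\tilde P$ be the empirical measure of at least $n/2$ independent observations from $P$. With probability at least $1-2e^{-u}$, the left side of (2.2) bounds $|(\tilde P-P)(f-g)|$, and then
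$$(1-\gamma)\mathcal E(f)-2w\le\tilde P(f-g)\le(1+\gamma)\mathcal E(f)+w.\tag{2.3}$$
When (2.3) holds, we say that $\tilde P$ is *accurate at* $f$.

2.2. *Bootstrap complexities.* Let $W_1,\dots,W_n$ be independent standard exponential variables, independent of the data, and let $|W|:=\sum_iW_i$. The Bayesian bootstrap distribution of Rubin [23] is
$$Q_n:=|W|^{-1}\sum_{i=1}^nW_i\delta_{X_i}.$$

DEFINITION. Put $\alpha:=10^{-4}$. For a procedure $A$ that uses $m$ observations and a distribution $Q$, let
$$r_A(Q):=\min\big\{\varepsilon\ge0:\ Q^m\{\mathcal E_Q(A)>\varepsilon\}\le\alpha\big\}.$$
The *bootstrap complexity* of $A$ at $P$ is
$$\rho_n(t)=\rho_n(A;P;t):=\min\big\{\varepsilon\ge0:\ \mathbb P\{r_A(Q_n)>\varepsilon\}\le\alpha e^{-t}\big\}.$$

The confidence required of $A$ is $1-\alpha$, whatever the value of $t$. The parameter $t$ only determines how large a neighborhood of $P$ is taken into account. In particular, $\rho_n(t)\le\sup_Qr_A(Q)$ for all $t$.

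2.3. *Log-concave variables.* A real log-concave variable with mean $y$ and standard deviation $\tau>0$ is at least $y$ with probability at least $1/e$, and its density is at most $1/\tau$ ([15], Lemmas 5.4 and 5.5). Since $1/e-1/4>0.1$, any such variable $Y$ satisfies
$$\mathbb P\{Y\le a\}\ge0.9\quad\Longrightarrow\quad y+\tau/4\le a.\tag{2.4}$$
This is trivially true for $\tau=0$ as well. It applies to linear combinations of independent gamma variables with shape parameters at least $1$.

We also use the Poincaré inequality for the product exponential measure [5]: if $G$ is $\ell$-Lipschitz on Euclidean $\mathbb R^n$, then
$$\operatorname{Var}G(W)\le4\ell^2.\tag{2.5}$$

**3. Excess risk bounds.** Let $P_n'$ be the empirical measure of a second independent sample $X_1',\dots,X_n'$ from $P$. A *replicate* of $A$ is obtained by drawing the weights $W$, drawing $m$ independent points from $Q_n$, and applying $A$ to them. The estimator $\tilde f$ is defined in three steps.

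1. Generate replicates $f^{(1)},\dots,f^{(n)}$, independently given the data.
2. Order them by $P_n'f^{(j)}$, and choose one of the best $\lceil n/8\rceil$ uniformly at random.
3. Return whichever of this replicate and $\hat f_n$ has the smaller $P_n'$-risk.

Here $\hat f_n$ may be the empirical risk minimizer or any other estimator based on $X_1,\dots,X_n$. The construction depends on neither $P$ nor $t$.

THEOREM 1. *For every $\eta\in(0,1]$ there is a constant $K=K(\eta)$ such that, for every class $\mathcal F$, every procedure $A$ with $1\le m\le n/K$, every $P$ and all $t\ge1$,*
$$\mathbb P\Big\{\mathcal E(\tilde f)>(1+\eta)\min\{\rho_n(t),\mathcal E(\hat f_n)\}+w_P(Kt/n)\Big\}\le2e^{-t}.$$

The same proof controls the empirical excess risk of a true minimizer.

THEOREM 2. *Under the same conditions, for every $g\in\mathcal F(1/n)$,*
$$\mathbb P\big\{\mathcal E_{P_n}(g)>(1+\eta)\rho_n(t)+w_P(Kt/n)\big\}\le2e^{-t}.$$

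REMARK. Since $\mathcal E_{P_n}(g)$ does not involve $A$, Theorem 2 is also a local lower bound for *all* procedures. We have
$$\mathcal E_{P_n}(g)\ge\sup_{f\in\mathcal F(\delta)}(P-P_n)(f-g)-\delta .$$
Suppose this one-sided supremum is at least $3\delta$ with probability greater than $2e^{-t}$, and that $w_P(Kt/n)\le\delta$. Then $\rho_n(A;P;t)\ge\delta/2$ for every $A$. Related lower bounds were proved for empirical minimizers in [13], and for the worst-case regret under square loss in [14].

Both theorems rest on a lemma in which the sample is fixed. For $\gamma\in(0,1/10]$, put
$$\theta:=\gamma/42,\qquad L:=900/\theta,\qquad p:=e^{-L},\qquad\beta:=p/(1-p).$$
Given $W$, let $I_1,I_2,\dots$ be i.i.d. indices with probabilities $W_i/|W|$. Let $\nu$ be a conditionally independent Poisson variable with mean $\beta|W|$. We realize the first replicate as $f^{(1)}=A(X_{I_1},\dots,X_{I_m})$ and set
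$$U:=\{1,\dots,n\}\setminus\{I_1,\dots,I_\nu\}.$$

LEMMA 1. *There is $K_0=K_0(\gamma)$ with the following property. Fix $X_1,\dots,X_n\in S$. Suppose that $1\le m\le n/K_0$ and $\mathbb P\{\mathcal E_{Q_n}(f^{(1)})>\varepsilon\}\le2\alpha$. Then, for each $g\in\mathcal F$, with probability at least $1/3$ we have $\nu\ge m$, $|U|\ge(1-\gamma)n$ and*
$$\sum_{i\in U}(f^{(1)}-g)(X_i)+(1-\gamma)\,n\,\mathcal E_{P_n}(g)\le(1+5\gamma)n\varepsilon+22.\tag{3.1}$$

**4. Optimality.** Le Cam's two-point method shows that the variance term is needed near every distribution.

PROPOSITION 1. *Let $t\ge3$, $s:=t/(4n)$ and $x<(w_P(s)-5s)/2$. There are distributions $Q_+,Q_-$, with $P$-densities in $[1/2,3/2]$, such that the following hold for every estimator $\check f\in\mathcal F$ based on $n$ observations.*

(i) *$Q_\pm^n\{\mathcal E_{Q_\pm}(\check f)>x\}>e^{-t}$ for at least one sign.*

(ii) *If a statistic $B$ satisfies $Q_\pm^n\{\mathcal E_{Q_\pm}(\check f)>B\}\le e^{-t}$ for both signs, then $P^n\{B\le x\}\le2e^{-t/4}$.*

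Call a set $\mathcal P$ of distributions *closed under reweighting* if, together with each $P$, it contains:

- every distribution with a bounded $P$-density;
- every distribution supported on the sample, for $P^n$-almost every sample and every $n$.

The set of all distributions has this property. So does the set of distributions concentrated on some member of a given family of sets, as in noiseless classification.

Let $M_n(t)$ be the infimum of those $\varepsilon$ for which some procedure based on $n$ observations satisfies $P^n\{\mathcal E_P>\varepsilon\}\le e^{-t}$ for all $P\in\mathcal P$. Put
$$R_n:=M_n(\log3),\qquad\bar w(s):=\sup_{P\in\mathcal P}w_P(s).$$
Thus $R_n$ is the minimax excess risk at confidence $2/3$.

THEOREM 3. *For every $\eta\in(0,1]$ there is $K=K(\eta)$ such that, for every class $\mathcal F$, every $\mathcal P$ closed under reweighting, all $n\ge K$ and all $t\ge3$,*
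$$\max\Big\{R_n,\ \frac12\bar w\Big(\frac t{4n}\Big)-\frac tn\Big\}\ \le\ M_n(t)\ \le\ (1+\eta)R_{\lfloor n/K\rfloor}+\bar w\Big(\frac{Kt}n\Big).$$
*A single estimator attains the upper bound for all $t$. Moreover, if $\mathcal P$ contains a segment on which $P\mapsto\inf_{\mathcal F}Pf$ is not affine, then $M_n(t)\ge c_0t/n$ for $3\le t\le n$, where $c_0>0$ depends only on $\mathcal F$ and the segment.*

Thus, up to a constant factor in $n$, the quantities $M_n(t)+t/n$ and $R_n+\bar w(t/n)$ are equivalent, with universal constants. The last assertion shows that the term $t/n$ is also needed outside degenerate cases. Since $\bar w(s)\le s+\sqrt s$, the upper bound implies (1.3).

One might hope that Theorem 3 holds for every set $\mathcal P$, so that $A$ would only have to perform well at $P$ itself. This is false.

PROPOSITION 2. *For all integers $K\ge1$ and $m\ge4$ there are a finite class $\mathcal F$ and a finite set $\mathcal P$ such that $R_m=0$ and $\bar w(s)=s$ for $s\le1/4$, but $M_{Km}(4K+2)=1/2$.*

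**5. Data-dependent bounds.** Let $\check f\in\mathcal F$ be any estimator, for instance $\tilde f$. Let $Y_1,Y_1',\dots,Y_n,Y_n'$ be further independent observations from $P$, with empirical measure $\bar P$. Define
$$V_n(h):=\frac1{2n}\sum_{i=1}^n\big(h(Y_i)-h(Y_i')\big)^2,$$
$$\hat\delta_n(t):=\sup_{f\in\mathcal F}\Big[\bar P(\check f-f)+\sqrt{\frac tnV_n(\check f-f)}\Big]+\frac{4t}n.$$
This is the optimality gap estimator of Mak, Morton and Wood [16] with an empirical Bernstein correction as in [18]. Its validity is elementary. The new point is the bound on its size.

THEOREM 4. *For all $P$ and $t\ge1$, $\mathbb P\{\mathcal E(\check f)>\hat\delta_n(t)\}\le2e^{-t}$. Moreover, for $\eta\in(0,1]$ there is $K=K(\eta)$ such that, for every procedure $A$ with $1\le m\le n/K$, with probability at least $1-4e^{-t}$,*
$$\hat\delta_n(t)\le(1+\eta)\big(\mathcal E(\check f)+\rho_n(A;P;23t)\big)+w_P(Kt/n).$$

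The statistic $\hat\delta_n(t)$ does not involve $A$. Applied to the estimator of Theorem 3, it certifies the minimax rate for every class, including classes whose Rademacher complexities do not tend to zero.

REMARK. Section 4 of [9] gives distribution-dependent bounds that can be of order $t/n$ when the risk has several minimizers. The construction of data-dependent versions was left open there and in [10]. If $f$ and $g$ both minimize the risk, then $w_P(s)\ge s+\sigma(f-g)\sqrt s$. By Proposition 1(ii), for large $t$ any bound that is valid for all distributions is therefore at least $c\,\sigma(f-g)\sqrt{t/n}-Ct/n$ with high probability under $P$ itself. So such versions do not exist in general.

**6. Examples.** By Markov's inequality, $r_A(Q)\le\alpha^{-1}\mathbb E_Q\mathcal E_Q(A)$. Hence any bound in expectation can be inserted into Theorem 1.

EXAMPLE 1 (Convex Lipschitz losses). For bounded convex Lipschitz losses on a Hilbert ball, empirical minimizers can be inconsistent, so (1.1) is uninformative. Regularized minimization has expected excess risk $O(m^{-1/2})$ for every distribution [25]. Theorem 1 then gives $O(\sqrt{t/n})$, the rate known from online-to-batch conversion.

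EXAMPLE 2 (Exp-concave losses). Let $\mathcal F=\{\ell(v,\cdot):v\in\Theta\}$ take values in $[0,1]$, where $\Theta\subset\mathbb R^d$ is closed and convex. Assume that:

- $e^{-a\ell(\cdot,x)}$ is concave for all $x$, with $0<a\le1$;
- $\ell(\cdot,x)$ has a $b$-Lipschitz gradient for all $x$, with $b\ge1$;
- $\Theta$ carries a $1$-strongly convex regularizer with oscillation at most $R$.

Koren and Levy [11] proved that regularized minimization has expected excess risk at most $(24bd/a+100d+R)/m$ for every distribution.

For $f,g\in\mathcal F$, the loss at the midpoint of their parameters is at most
$$\frac{f+g}2-\frac1a\log\cosh\frac{a(f-g)}2\le\frac{f+g}2-\frac a{16}(f-g)^2 .$$
Therefore $\sigma^2(f-g)\le(8/a)(\mathcal E(f)+\mathcal E(g))$, and so $w_P(s)\le3s/a$. Theorem 1 yields
$$\mathbb P\Big\{\mathcal E(\tilde f)>\frac Cn\Big(\frac{bd+t}a+R\Big)\Big\}\le2e^{-t}.$$
Mehta [19] obtained the rates $dt/n$ and $(d\log n+t)/n$ in this setting, and conjectured $(d+t)/n$ for the empirical minimizer. Puchkin and Zhivotovskiy [21] proved the last rate under an additional structural assumption on the loss. We obtain it without that assumption, although for $\tilde f$ rather than for the empirical minimizer.

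**7. Main proofs.**

PROOF OF LEMMA 1. *Step 0. Notation.* Let $T\subset[0,1]^n$ be the closure of $\{(f(X_i))_{i\le n}:f\in\mathcal F\}$. Let $v^\circ$ minimize $\langle\mathbf 1,v\rangle$ over $T$, and put $H:=T-v^\circ$. Then $0\in H\subset[-1,1]^n$, and $\langle\mathbf 1,h\rangle\ge0$ for all $h\in H$. Write $h_f:=(f(X_i))_{i\le n}-v^\circ$ and
$$\Phi(x):=\sup_{h\in H}\big(-\langle x,h\rangle\big)\ge0 .$$
Then
$$|W|\,\mathcal E_{Q_n}(f)=\langle W,h_f\rangle+\Phi(W),\qquad n\,\mathcal E_{P_n}(f)=\langle\mathbf 1,h_f\rangle .$$

Let $N_i$ be the number of occurrences of $i$ among $I_1,\dots,I_\nu$. Put $J_i:=1\{N_i\ge1\}$, so that $\mathbf 1_U=\mathbf 1-J$. Given $W$, the $N_i$ are independent Poisson variables with means $\beta W_i$. Unconditionally, they are therefore i.i.d. with $\mathbb P\{N_i\ge k\}=p^k$ and mean $\beta$.

Let $\mathcal D$ be the $\sigma$-field generated by $\nu,I_1,\dots,I_\nu$ and the internal randomization of $A$. The conditional density of $W$ given $\mathcal D$ is proportional to $\prod_iw_i^{N_i}e^{-(1+\beta)w_i}$. So, given $\mathcal D$, the $W_i$ are independent gamma variables with shapes $1+N_i$ and means $(1-p)(1+N_i)$.

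Choose $K_0$ so large that $m\le\beta n/2$ and that, by Chebyshev's inequality, each of the events
$$\{\nu<m\},\qquad\{|W|>(1+\gamma)n\},\qquad\{|U|<(1-\gamma)n\}$$
has probability at most $\alpha$. This is possible because $n\ge K_0$ and $p\le\gamma/2$.

Put $\tilde h:=h_{f^{(1)}}$ on $\{\nu\ge m\}$ and $\tilde h:=0$ otherwise. This element of $H$ is $\mathcal D$-measurable. With $b:=(1+\gamma)n\varepsilon$, the event
$$G:=\{\langle W,\tilde h\rangle+\Phi(W)\le b\}$$
has probability at least $1-4\alpha$.

*Step 1. Consequences of the guarantee on $A$.* The event $B:=\{\mathbb P(G^c\mid\mathcal D)\le0.1\}$ has probability at least $1-40\alpha$. Given $\mathcal D$, the variable $Y:=\langle W,\tilde h\rangle$ is log-concave, with mean $y=(1-p)\langle\mathbf 1+N,\tilde h\rangle$ and some standard deviation $\tau$. Since $Y\le b$ on $G$, (2.4) gives
$$y+\tau/4\le b\qquad\text{on }B.\tag{7.1}$$
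By Chebyshev's inequality, $\mathbb P\{Y<y-5\tau\}\le0.04$. On $G\cap B\cap\{Y\ge y-5\tau\}$,
$$\Phi(W)\le b-y+5\tau\le21(b-y).$$
Also $-y\le\Phi(\mathbf 1+N)$, because $\tilde h\in H$. Hence
$$\mathbb P\{\Phi(W)\le21b+21\Phi(\mathbf 1+N)\}\ge0.96-44\alpha.\tag{7.2}$$

*Step 2. Comparing counts with weights.* Call $\lambda>0$ *admissible* if $\mathbb P\{\Phi(W)\le\lambda\}\ge0.9$. For such $\lambda$, define
$$\Lambda(x):=\sup_{h\in H}\frac{-\langle x,h\rangle}{\langle\mathbf 1,h\rangle+\lambda}.$$
This function is nonnegative, convex and positively homogeneous, and
$$\{\Phi(W)\le\lambda\}=\{\Lambda(W-\mathbf 1)\le1\}.$$
Each linear form in the supremum, evaluated at $W-\mathbf 1$, is centered and log-concave, and it is at most $1$ with probability at least $0.9$. By (2.4), its standard deviation is at most $4$. This standard deviation is the Euclidean norm of the form, so $\Lambda$ is $4$-Lipschitz. By (2.5), $\Lambda(W-\mathbf 1)$ has standard deviation at most $8$. It has a median at most $1$, so
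$$\mathbb E\Lambda(W-\mathbf 1)\le9.$$

The vector $N':=(\lfloor W_i/L\rfloor)_{i\le n}$ has the same distribution as $N$. By lack of memory, $W-LN'$ is independent of $N'$. Consequently,
$$\mathbb E(W-\mathbf 1\mid N')=L(N'-\beta\mathbf 1).$$
Similarly, $\mathbb E(N-\beta\mathbf 1\mid J)=(J-p\mathbf 1)/(1-p)$. Jensen's inequality now gives
$$\mathbb E\Lambda(J-p\mathbf 1)\le\mathbb E\Lambda(N-\beta\mathbf 1)\le9/L .$$
Therefore the event
$$E_\lambda:=\{\Lambda(N-\beta\mathbf 1)+\Lambda(J-p\mathbf 1)\le\theta\}$$
has probability at least $1-18/(L\theta)=0.98$. On this event, for $a\ge\theta$, $a'\in[0,1]$ and $h\in H$,
$$-\langle a\mathbf 1+N+a'J,h\rangle\le-a\langle\mathbf 1,h\rangle+\theta\big(\langle\mathbf 1,h\rangle+\lambda\big)\le\theta\lambda .$$
In other words,
$$\Phi(a\mathbf 1+N+a'J)\le\theta\lambda\qquad\text{on }E_\lambda.\tag{7.3}$$

Take $a=1$ and $a'=0$, and combine this with (7.2). Since $21\theta\le1/2$ and $0.94-44\alpha>0.9$, the number $21b+\lambda/2$ is admissible whenever $\lambda$ is. All large numbers are admissible, and any number above an admissible one is admissible. By iteration, $\lambda:=42b+1$ is admissible. We fix this value from now on.

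*Step 3. The points that were not drawn.* Write
$$\mathbf 1+N=(1-\gamma)\mathbf 1_U+\big[\gamma\mathbf 1+N+(1-\gamma)J\big].$$
On $B\cap E_\lambda$, (7.1) and (7.3) give
$$(1-\gamma)\langle\mathbf 1_U,\tilde h\rangle\le\frac b{1-p}+\theta\lambda\le(1+2\gamma)b+1 .$$
Since $\gamma\le1/10$, it follows that
$$\langle\mathbf 1_U,\tilde h\rangle\le(1+5\gamma)n\varepsilon+2.\tag{7.4}$$

*Step 4. The comparator.* The variable $\langle\mathbf 1_U,h_g\rangle$ is a sum of independent terms, each within $1$ of its own mean. Its mean is $(1-p)n\mathcal E_{P_n}(g)$. If its standard deviation is at least $10$, the Berry–Esseen theorem shows that it is at least its mean with probability at least $0.4$. Otherwise, Chebyshev's inequality shows that it is within $20$ of its mean with probability at least $3/4$. In both cases,
$$\mathbb P\{\langle\mathbf 1_U,h_g\rangle\ge(1-\gamma)n\mathcal E_{P_n}(g)-20\}\ge0.4 .$$
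Intersect this event with $B\cap E_\lambda\cap\{\nu\ge m\}\cap\{|U|\ge(1-\gamma)n\}$. The intersection has probability at least $0.38-42\alpha>1/3$. On it, subtracting the last inequality from (7.4) gives (3.1). $\square$

PROOF OF THEOREMS 1 AND 2. We may assume $Kt\le n$, since otherwise $w_P(Kt/n)>1$. Fix $g\in\mathcal F(1/n)$ and $\gamma\le1/10$. Put $u:=6t$ and $\varepsilon:=\rho_n(t)$, and let $w$ be as in Section 2.1. Take $K\ge\max\{K_0(\gamma),192\}$.

Let $P_U$ be the empirical measure of $(X_i)_{i\in U}$. Let $E_1$ be the event that $\nu\ge m$, $|U|\ge n/2$ and $P_U$ is not accurate at $f^{(1)}$. Condition on all the resampling variables, on the randomization of $A$, and on $(X_i)_{i\notin U}$. On $\{\nu\ge m\}$ this determines $f^{(1)}$, while $(X_i)_{i\in U}$ remain i.i.d. with distribution $P$. Hence $\mathbb P(E_1)\le2e^{-u}$. The event $E_2$ that $P_n'$ is not accurate at $f^{(1)}$ also has probability at most $2e^{-u}$.

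Denote the two samples by $X$ and $X'$, and define
$$\Omega_0:=\{\mathbb P(r_A(Q_n)>\varepsilon\mid X)\le\alpha\}\cap\{\mathbb P(E_1\cup E_2\mid X,X')\le1/12\}.$$
By Markov's inequality, $\mathbb P(\Omega_0^c)\le e^{-t}+48e^{-u}$.

Fix data in $\Omega_0$. Given the weights, $A$ receives an i.i.d. sample from $Q_n$. So the conditional probability of $\{\mathcal E_{Q_n}(f^{(1)})>\varepsilon\}$ is at most $2\alpha$, and Lemma 1 applies. With conditional probability at least $1/3-1/12=1/4$, its conclusion holds and neither $E_1$ nor $E_2$ occurs. In that case, (2.3), (3.1) and $22/n\le w$ give
$$(1-\gamma)^2\mathcal E(f^{(1)})+(1-\gamma)\mathcal E_{P_n}(g)\le(1+5\gamma)\varepsilon+3w .$$
Both terms on the left are nonnegative, so both excess risks are at most
$$\Delta:=(1-\gamma)^{-2}\big((1+5\gamma)\varepsilon+3w\big).$$
The quantity $\mathcal E_{P_n}(g)$ depends only on the data. Therefore $\mathcal E_{P_n}(g)\le\Delta$ everywhere on $\Omega_0$.

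We have also shown that, for data in $\Omega_0$, each replicate satisfies
$$P_n'(f^{(j)}-g)\le(1+\gamma)\Delta+w\tag{7.5}$$
with conditional probability at least $1/4$. By Hoeffding's inequality, at least $n/8$ replicates satisfy (7.5), except with conditional probability $e^{-n/32}\le e^{-u}$. When they do, the chosen replicate satisfies (7.5).

Given the data and all the replicates, each index is chosen with probability at most $8/n$. Hence the probability that $P_n'$ is not accurate at the chosen replicate is at most $(8/n)\cdot n\cdot2e^{-u}=16e^{-u}$. The probability that it is not accurate at $\hat f_n$ is at most $2e^{-u}$.

Altogether, outside an event of probability $e^{-t}+67e^{-u}\le2e^{-t}$,
$$(1-\gamma)\mathcal E(\tilde f)-2w\le P_n'(\tilde f-g)\le(1+\gamma)\min\{\Delta,\mathcal E(\hat f_n)\}+w .$$
Taking $\gamma=c\eta$ and using (2.1) proves both theorems. $\square$

PROOF OF PROPOSITION 1. Choose $f,g\in\mathcal F$ such that, with $h:=f-g$ and $\sigma:=\sigma(h)$,
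$$\sigma\sqrt s-\mathcal E(f)-\mathcal E(g)-4s>2x .$$
Put $\mu:=\min\{1/4,\sqrt s/\sigma\}$, with $\mu:=1/4$ if $\sigma=0$. Then $\mu\sigma^2\ge\sigma\sqrt s-4s$. Define $dQ_\pm:=(1\pm\mu(h-Ph))\,dP$. For every $f'\in\mathcal F$,
$$\mathcal E_{Q_+}(f')+\mathcal E_{Q_-}(f')\ge2Pf'-Q_+g-Q_-f\ge\mu\sigma^2-\mathcal E(f)-\mathcal E(g)>2x.\tag{7.6}$$
Also,
$$\int\frac{dP}{dQ_\pm}\,dP\le1+2\mu^2\sigma^2\le1+2s.\tag{7.7}$$
By (7.7) and the Cauchy–Schwarz inequality, $P^n(E)^2\le e^{t/2}Q_\pm^n(E)$ for every event $E$.

By (7.6), the two events $\{\mathcal E_{Q_\pm}(\check f)>x\}$ cover the sample space. One of them has $P^n$-probability at least $1/2$. Its probability under the corresponding $Q_\pm^n$ is at least $e^{-t/2}/4>e^{-t}$, which proves (i).

For (ii), the event $\{B\le x\}$ is covered by the two events $\{\mathcal E_{Q_\pm}(\check f)>B\}$. Each of these has $P^n$-probability at most $e^{-t/4}$. $\square$

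PROOF OF THEOREM 3. The first lower bound follows from $t\ge\log3$ and Proposition 1(i).

For the upper bound, let $k:=\lfloor n/K_1\rfloor$, where $K_1$ depends only on $\eta$. Take a procedure that uses $k$ observations and has excess risk at most $R_k+1/n$ with probability $2/3$, for every distribution in $\mathcal P$. Let $A$ run it on ten disjoint blocks and return the output with the smallest empirical risk on an eleventh block of size $k$.

All ten runs fail with probability at most $3^{-10}<\alpha/2$. Apply (2.3) to the ten outputs, with $k$ in place of $n$ and with $u$ defined by $20e^{-u}=\alpha/2$. This gives
$$r_A(Q)\le\frac{1+\gamma}{1-\gamma}\Big(R_k+\frac1n\Big)+\bar w\Big(\frac C{\gamma^2k}\Big),\qquad Q\in\mathcal P .$$
For $P\in\mathcal P$, the bootstrap distribution belongs to $\mathcal P$ almost surely. So the right side bounds the bootstrap complexity of $A$ at every level.

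If $K_1$ is large enough, Theorem 1 applies with $m=11k$ and two samples of size $\lfloor n/2\rfloor$. Use it at level $t+1$, with $\eta/3$ in place of $\eta$, and take $\gamma=c\eta$. The upper bound follows from (2.1) and the monotonicity of $R_n$.

For the last assertion, let $P^{(z)}$, $0\le z\le1$, be the segment, and put $\psi(z):=\inf_fP^{(z)}f$. This function is concave, continuous and not affine. Hence, for some $\kappa\in(0,1/2)$,
$$a:=\psi(1/2)-\tfrac12\big(\psi(\kappa)+\psi(1-\kappa)\big)>0 .$$
Put $s:=t/(4n)$. Divide $[\kappa,1-\kappa]$ into $k$ equal parts, where $k$ is the least even integer with $k\ge(\kappa s)^{-1/2}$. Some three consecutive grid points $z_-,z,z_+$ satisfy
$$2\psi(z)-\psi(z_-)-\psi(z_+)\ge8a/k^2\ge8a\kappa s/9 .$$
Set $P:=P^{(z)}$ and $Q_\pm:=P^{(z_\pm)}$. The left side of the last display is a lower bound on $\mathcal E_{Q_+}(f)+\mathcal E_{Q_-}(f)$ for all $f$. By data processing, $\chi^2(P\,\|\,Q_\pm)$ is at most the divergence between the corresponding Bernoulli laws, which is at most $2/(\kappa k^2)\le2s$. So the outer inequalities in (7.6) and (7.7) hold with $x=a\kappa s/3$. The proof of Proposition 1(i) then gives $M_n(t)\ge a\kappa t/(12n)$. $\square$

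PROOF OF PROPOSITION 2. Put $n:=Km$, $d:=2^n+1$ and $S:=\{0,1\}^d\times\{0,\dots,d\}$. Let $f_j(x,y):=x_j$ for $1\le j\le d$. Under $P^{(j)}$, let $x_j=0$ and let the other coordinates of $x$ be independent fair coins. Independently, let $y=j$ with probability $2/m$ and $y=0$ otherwise. Take $\mathcal P:=\{P^{(1)},\dots,P^{(d)}\}$.

Under $P^{(j)}$, every $f_i$ with $i\ne j$ has excess risk $1/2$. Hence $\bar w(s)=s$ for $s\le1/4$. A sample of size $m$ reveals $j$ through $y$ with probability at least $1-e^{-2}>2/3$, so $R_m=0$.

Now let $j$ be uniform. With probability at least $e^{-4K}$, all $n$ observed values of $y$ vanish. Independently, with probability at least $1/2$, some coordinate of $x$ other than the $j$th vanishes on the whole sample. When both events occur, the posterior of $j$ is uniform on at least two indices. Every procedure therefore errs with probability at least $e^{-4K}/4>e^{-4K-2}$ under some $P^{(j)}$. $\square$

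PROOF OF THEOREM 4. Fix $g\in\mathcal F(1/n)$ and condition on $\check f$. Put $h:=\check f-g$ and $\sigma:=\sigma(h)$. The statistic $V_n(h)$ is an average of i.i.d. variables in $[0,2]$ with mean $\sigma^2$ and second moment at most $2\sigma^2$. By Bernstein's inequality, and its version for lower tails of nonnegative variables, each of the following four inequalities holds with probability at least $1-e^{-t}$:
$$\sigma\le\sqrt{V_n(h)}+2\sqrt{t/n},\qquad\sqrt{V_n(h)}\le\sigma+\sqrt{t/n},$$
$$\pm(\bar P-P)h\le\sigma\sqrt{t/n}+t/(3n).$$
The first of them and the bound on $(P-\bar P)h$ give
$$\mathcal E(\check f)\le Ph+\frac1n\le\bar Ph+\sqrt{\frac tnV_n(h)}+\frac{4t}n\le\hat\delta_n(t).$$
This is the first assertion.

Since $\sqrt{V_n}$ is a seminorm,
$$\hat\delta_n(t)\le\Big[\bar Ph+\sqrt{\frac tnV_n(h)}\Big]+Z+\frac{4t}n,\qquad Z:=\sup_{f\in\mathcal F}\Big[\bar P(g-f)+\sqrt{\frac tnV_n(g-f)}\Big].$$
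By the other two inequalities and (2.2), the bracket involving $h$ is at most $(1+\eta)\mathcal E(\check f)+w_P(Kt/n)$ with probability at least $1-2e^{-t}$. It remains to bound $Z$.

We use a block argument in the manner of Montgomery-Smith [20]. Let $\xi_i$ be independent random signs, and let $a\in\mathbb R^n$ satisfy $\|a\|_\infty\le1/n$. We claim that
$$\mathbb P\Big\{\sum_i\xi_ia_i\ge\sqrt{2t}\,\|a\|_2-\frac{5t}n\Big\}\ge e^{-22t}.\tag{7.8}$$
Put $k:=\lceil8t\rceil\le9t$. Distribute the indices among $k$ blocks, always adding the next index to a block with the smallest sum of $a_i^2$. Each block then has Euclidean norm at least $\|a\|_2/\sqrt k-1/n$. By symmetry and the Paley–Zygmund inequality, the signed sum over a block is at least half of its norm with probability at least $3/32$. This happens in all blocks with probability at least $(3/32)^{9t}\ge e^{-22t}$, which proves (7.8).

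Choose $Y_i$ or $Y_i'$ according to the sign $\xi_i$, and let $P^\xi$ be the empirical measure of the chosen points. It has the same distribution as $P_n$. For $f\in\mathcal F$,
$$P^\xi(g-f)=\bar P(g-f)+\sum_i\xi_ia_i,\qquad a_i:=\frac{(g-f)(Y_i)-(g-f)(Y_i')}{2n},$$
and $\sqrt{2t}\,\|a\|_2=\sqrt{tV_n(g-f)/n}$. If $Z>x+5t/n$, then (7.8), applied to a function $f$ witnessing this inequality, shows that $\mathcal E_{P^\xi}(g)>x$ with conditional probability at least $e^{-22t}$. Therefore
$$\mathbb P\{Z>x+5t/n\}\le e^{22t}\,\mathbb P\{\mathcal E_{P_n}(g)>x\}.$$
Take $x:=(1+\eta)\rho_n(23t)+w_P(23Kt/n)$. By Theorem 2, the right side is at most $2e^{-t}$. Enlarging $K$ and using (2.1) completes the proof. $\square$
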